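\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sch}[thm]{Scholium}
\numberwithin{equation}{thm}

\newcommand{\Or}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Cones and the homotopy type of the oriental of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara and Maltsiniotis proved that, for every poset $E$ and every $n$ with $1\le n\le\infty$, the strict $n$-category generated by the nerve of $E$ has the homotopy type of $E$. We give a short proof. In the Street nerve of this $n$-category, the simplices lying above a given element of $E$ admit an extra degeneracy. For $n=\infty$ it is the usual contraction of a simplicial cone. It passes to finite $n$ by lifting simplices of low dimension and filling spheres of high dimension. Quillen's Theorem~A for ordinary categories then gives the result.
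\end{abstract}

\maketitle

\section*{Introduction}

This note concerns a theorem of Ara and Maltsiniotis in the homotopy theory of strict $n$-categories, $1\le n\le\infty$. The word ``strict'' is omitted from now on.

Street \cite{Street} extended the nerve of categories to a functor $N$ from $\infty$-categories to simplicial sets. An $\infty$-functor is called a weak equivalence when its nerve is one. The restriction of $N$ to $n$-categories has a left adjoint $c_n$. In \cite{AM1}, Ara and Maltsiniotis reduced the extension of Thomason's model structure \cite{Thomason} to $n$-categories to two conditions on posets. One of them, condition~(e), is the main theorem of \cite{AM2}:

\smallskip
\emph{For every poset $E$ and every $n$ with $1\le n\le\infty$, the unit $NE\to Nc_nNE$ is a weak equivalence.}
\smallskip

\noindent Gagna \cite{Gagna} deduced from it that $n$-categories model homotopy types. The other condition is the subject of the recent preprint \cite{OAI}.

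We know of three proofs of this theorem. The original one studies the $\infty$-categories of morphisms of $c_nNE$ by means of quasi-initial objects. It relies on an $\infty$-categorical Theorem~A \cite{AM3} and on a comparison of nerves \cite{AM4}. Gagna's proof \cite[Theorem~6.9]{Gagna} is simplicial. It takes the description of $c_\infty NE$ from \cite{AM2} and builds homotopies by concatenating chains. For finite $n$, it goes through truncated chain complexes and their comparison with truncated $\infty$-categories (see Remark~\ref{rem:trunc}). The proof in \cite{OAI} uses cylinders for the Gray tensor product, its internal Hom, and the Alexander--Whitney diagonal.

The proof below needs no homotopy theory of higher categories, no tensor product, no comparison of truncations and no result of \cite{AM2}. It quotes Steiner's basic theorem on chain complexes (Theorem~\ref{thm:steiner}), which all three proofs also use, and two classical facts of homotopy theory (paragraph~\ref{par:classical}). Its only computation with signs is the formula $d(e\cdot b)=b-e\cdot db$ for the boundary of a cone.

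The strategy is as follows. Call a simplicial set \emph{conical} if it has an extra degeneracy compatible with the face maps. By Quillen's Theorem~A, it suffices to show that the part of $Nc_nNE$ lying over $E_{\ge e}=\{x\in E\mid x\ge e\}$ is conical for every $e$ in $E$. The cone formula shows that this part is $Nc_nN(E_{\ge e})$. The same formula shows that it is conical when $n=\infty$. Finite $n$ is covered by a general observation: if the nerve of an $\infty$-category is conical, so is the nerve of its $n$-truncation. Since nothing is required of degenerate simplices, the extra degeneracy on the truncation can be built from arbitrary choices.

Several ingredients come from earlier work. The positivity of the operator $b\mapsto e\cdot b$ is used in \cite[Proposition~6.3]{AM2} to obtain quasi-initial objects. The idea of operating with concatenation directly on the simplices of the nerve is Gagna's \cite[6.3--6.8]{Gagna}, and Proposition~\ref{prop:cone} is in substance its one-vertex case. Cones of $\infty$-categories are studied in \cite{AM5,GOR}. Proposition~\ref{prop:free} is \cite[Theorem~9.5]{AM2}, which we reprove more briefly from the same theorem of Steiner. Proposition~\ref{prop:full} is a weak form of \cite[Lemma~10.5]{AM2}, and its proof is an extremal argument akin to \cite[Lemma~A.2]{AM2}. The filling of high-dimensional spheres is due to Street \cite{Street}. Our contribution is the reduction to conical fibres together with Proposition~\ref{prop:descent}, which handles all finite $n$ at once.

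\subsection*{Plan of the article}
Section~1 fixes notation and states Steiner's theorem. Section~2 describes $c_\infty NE$ and its full subcategory on $E_{\ge e}$. Section~3 constructs the extra degeneracies. Section~4 proves the theorem.

\section{Steiner's theory and the Street nerve}

\begin{paragr}\label{par:trunc}
An $n$-category is an $\infty$-category whose cells of dimension $>n$ are identities. For $1\le n<\infty$, the inclusion of $n$-categories has a left adjoint $\tau_n$. The $n$-category $\tau_nC$ has the same cells as $C$ in dimensions $<n$. Its $n$-cells are those of $C$ modulo zigzags of $(n+1)$-cells. We let $\tau_\infty$ be the identity. As $n\ge1$, the functor $\tau_n$ leaves the objects unchanged and commutes with passing to the full subcategory on a set of objects.

We write $D_m$ for the free $\infty$-category on one $m$-cell, and $\partial D_m$ for its subcategory generated by the cells of dimension $<m$.
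\end{paragr}

\begin{paragr}\label{par:nu}
An \emph{augmented directed complex} is an augmented chain complex $K$ of abelian groups in degrees $\ge0$ with, in each degree, a submonoid of chains called \emph{positive}. We view the augmentation as a last differential $d\colon K_0\to K_{-1}=\mathbb Z\varnothing$. Morphisms are the chain maps that fix $\varnothing$ and preserve positivity.

Steiner \cite[Definition~2.8]{Steiner} associates to $K$, functorially, an $\infty$-category $\nu K$. Its $m$-cells are the families of positive chains $x_k^-,x_k^+\in K_k$, $0\le k\le m$, such that
\[
dx_0^\pm=\varnothing,\qquad dx_k^\pm=x_{k-1}^+-x_{k-1}^-\quad(1\le k\le m),\qquad x_m^-=x_m^+ .
\]
Such a cell goes from the object $x_0^-$ to the object $x_0^+$. Identities are obtained by appending zeros. If $K_{\le m}$ is the subcomplex of chains of degree $\le m$, then $\nu(K_{\le m})$ consists of the cells of $\nu K$ of dimension $\le m$ and their identities.
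\end{paragr}

\begin{paragr}
A \emph{basis} of $K$ is a basis of the groups $K_k$, $k\ge0$, which generates the positive chains as a monoid. Every chain is then a difference $x=x_+-x_-$ of positive chains with disjoint supports. The \emph{atom} $\langle b\rangle$ of a basis element $b$ of degree $m$ is the family defined by
\[
x_m^\pm=b,\qquad x_{k-1}^\pm=(dx_k^\pm)_\pm\quad(1\le k\le m).
\]
The basis is \emph{unital} if every atom is a cell of $\nu K$. Draw an arrow $a\to b$ between basis elements when $a$ occurs in $(db)_-$ or $b$ occurs in $(da)_+$. The basis is \emph{strongly loop-free} if this directed graph has no cycle.
\end{paragr}

\begin{paragr}
For a simplicial set $X$, let $cX$ be its normalized chain complex, with the nondegenerate simplices as basis and with every vertex of augmentation $1$. The \emph{orientals} are the $m$-categories $\Or_m=\nu c\Delta_m$. The \emph{Street nerve} of an $\infty$-category $C$ is given by $(NC)_m=\Hom(\Or_m,C)$. On categories it is the usual nerve. Its left adjoint is
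\[
c_\infty X=\varinjlim_{\Delta_m\to X}\Or_m ,
\]
and the left adjoint of its restriction to $n$-categories is $c_n=\tau_nc_\infty$.
\end{paragr}

\begin{thm}[Steiner]\label{thm:steiner}
Let $K$ be an augmented directed complex with a unital, strongly loop-free basis.
\begin{itemize}
\item[a)] For every augmented directed complex $L$, the map $\Hom(K,L)\to\Hom(\nu K,\nu L)$ is bijective.
\item[b)] For every $m\ge0$, the $\infty$-category $\nu(K_{\le m})$ is obtained from $\nu(K_{\le m-1})$ by freely adjoining the atoms of dimension $m$, that is, by a pushout of copies of $\partial D_m\to D_m$.
\end{itemize}
The complexes $c\Delta_m$ have such a basis.
\end{thm}

\begin{proof}
In \cite{Steiner}, Proposition~3.7 shows that the basis is loop-free. Assertion (a) then follows from Theorems~2.11 and~5.6, and (b) is Theorem~6.1. The last assertion is Example~3.8.
\end{proof}

\section{The oriental of a poset}

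\begin{paragr}
For a simplicial set $X$, put $\Or(X)=\nu cX$. The functors $\Or_m\to\Or(X)$ induced by the simplices of $X$ define a natural functor $\gamma_X\colon c_\infty X\to\Or(X)$. It is invertible when $X=\Delta_m$.
\end{paragr}

\begin{prop}\label{prop:free}
If $X$ is a simplicial subset of the nerve of a poset, then $\gamma_X$ is invertible.
\end{prop}

\begin{proof}
A nondegenerate simplex $\sigma\colon\Delta_m\to X$ is a monomorphism, so $c\sigma$ maps basis to basis injectively. It therefore sends the top atom of $\Or_m$ to $\langle\sigma\rangle$, and the basis of $cX$ is unital. A cycle in the graph of this basis would involve finitely many vertices. Extending their order to a total order would give a cycle for some $c\Delta_k$, which is impossible. So Theorem~\ref{thm:steiner} applies to $cX$.

Both $c_\infty X$ and $\Or(X)$ are the colimits of their values on the skeleta of $X$. We may thus assume $\dim X\le m$ and argue by induction on $m$, starting from $X$ empty. Let $X'$ be the $(m-1)$-skeleton of $X$, and let $\sigma$ run through the nondegenerate $m$-simplices. The top atom of $\Or_m$ gives a diagram
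\[
\begin{CD}
\coprod_\sigma\partial D_m @>>> \coprod_\sigma\Or(\partial\Delta_m) @>>> \Or(X')\\
@VVV @VVV @VVV\\
\coprod_\sigma D_m @>>> \coprod_\sigma\Or(\Delta_m) @>>> \Or(X).
\end{CD}
\]
The left square and the outer rectangle are pushouts by Theorem~\ref{thm:steiner}(b), hence so is the right square. The same square with $c_\infty$ in place of $\Or$ is a pushout because $c_\infty$ preserves colimits. Now $\gamma$ is invertible at $\Delta_m$ and, by induction, at $\partial\Delta_m$ and $X'$. It is therefore invertible at $X$.
\end{proof}

\begin{cor}\label{cor:fill}
Let $C$ be an $\infty$-category and $m\ge1$. A map $f\colon\partial\Delta_m\to NC$ determines two parallel $(m-1)$-cells $s_f$ and $t_f$ of $C$. The extensions of $f$ to $\Delta_m$ correspond bijectively to the $m$-cells from $s_f$ to $t_f$. All this is natural in $C$.
\end{cor}

\begin{proof}
The oriental $\Or_m$ is obtained by freely adjoining one $m$-cell to $\Or(\partial\Delta_m)\simeq c_\infty\partial\Delta_m$.
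\end{proof}

\begin{paragr}
Let $E$ be a poset. Its \emph{oriental} is $\Or(E)=\Or(NE)$. The basis of $cNE$ consists of the sequences $(e_0<\dots<e_k)$, and we regard $\varnothing$ as the empty sequence. The objects of $\Or(E)$ are the elements of $E$. An element of $E$ \emph{occurs} in a chain if it belongs to a sequence having nonzero coefficient in that chain.

For $e\in E$, define a linear operator $b\mapsto e\cdot b$ on $cN(E_{\ge e})$, in degrees $\ge-1$, by
\[
e\cdot(e_0,\dots,e_k)=(e,e_0,\dots,e_k),
\]
the right-hand side being $0$ if $e_0=e$. This operator preserves positivity, and the definition of $d$ gives
\begin{equation}\label{eq:cone}
d(e\cdot b)=b-e\cdot db
\end{equation}
for every chain $b$ of degree $\ge0$.
\end{paragr}

\begin{lem}\label{lem:min}
Let $b$ be a nonzero positive chain of $cNE$ of degree $k\ge0$. Then $db\ne0$. If $k\ge1$, every element that is minimal among those occurring in $b$ occurs in $db$.
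\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$, the coefficient of $\varnothing$ in $db$ is the sum of the coefficients of $b$, which is nonzero. Let $k\ge1$, and let $v$ be minimal among the elements occurring in $b$. It can only occur in first position. Hence $b=v\cdot b'+b''$, where $b'$ is positive and nonzero and $v$ occurs in neither $b'$ nor $b''$. By \eqref{eq:cone},
\[
db=-v\cdot db'+(b'+db'').
\]
Since $db'\neq0$ by induction, $v$ occurs in the first term. It does not occur in the second, so it occurs in $db$.
\end{proof}

\begin{prop}\label{prop:full}
For $e\in E$, the full subcategory of $\Or(E)$ on the objects $\ge e$ is $\Or(E_{\ge e})$.
\end{prop}

\begin{proof}
Let $(x_k^\pm)$ be a cell with $x_0^\pm\ge e$. We show by induction on $k$ that only elements $\ge e$ occur in $x_k^\pm$. For $k\geq1$, the induction hypothesis gives this for $dx_k^\pm=x_{k-1}^+-x_{k-1}^-$. By the lemma, the minimal elements occurring in $x_k^\pm$ are then $\ge e$. Hence so are all the others.
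\end{proof}

\section{Conical nerves and truncation}

\begin{paragr}
For a simplicial set $X$, put $X_{-1}=\{\varnothing\}$ and $d_0x=\varnothing$ for every vertex $x$. We call $X$ \emph{conical} if there are maps $h\colon X_m\to X_{m+1}$, $m\ge-1$, such that
\begin{equation}\label{eq:h}
d_0hx=x,\qquad d_{i+1}hx=hd_ix\qquad(x\in X_m,\ 0\le i\le m).
\end{equation}
No compatibility with degeneracies is required. For example, the nerve of a poset with a least element is conical: $h$ puts this element in front of a sequence.
\end{paragr}

\begin{prop}\label{prop:cone}
If $E$ has a least element $e$, then $N\Or(E)$ is conical.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:steiner}(a), an $m$-simplex of $N\Or(E)$ is a morphism $y\colon c\Delta_m\to cNE$, and its faces are its restrictions to the faces of $\Delta_m$. Label the vertices of $\Delta_{m+1}$ by $*<0<\dots<m$. For a strictly increasing sequence $I$ in $\{0,\dots,m\}$, possibly empty, put
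\[
(hy)(I)=y(I),\qquad (hy)(*\cdot I)=e\cdot y(I).
\]
Put also $h\varnothing=e$. The map $hy$ preserves positivity. It commutes with $d$ on the sequences $I$ because $y$ does, and on $(*)$ because $d(e)=\varnothing$. For $I$ nonempty, \eqref{eq:cone} gives
\[
d\bigl(e\cdot y(I)\bigr)=y(I)-e\cdot y(dI)=(hy)(I-*\cdot dI)=(hy)\bigl(d(*\cdot I)\bigr).
\]
So $hy$ is an $(m+1)$-simplex. Omitting the vertex $*$ from it gives $y$, and omitting the vertex $i$ gives $hd_iy$. These are the relations \eqref{eq:h}.
\end{proof}

\begin{prop}\label{prop:descent}
Let $C$ be an $\infty$-category and $1\le n\le\infty$. If $NC$ is conical, so is $N\tau_nC$.
\end{prop}

\begin{proof}
We may assume $n$ finite. Put $Z=N\tau_nC$, and let $q\colon NC\to Z$ be the canonical map. It has the following three properties.
\begin{itemize}
\item[i)] \emph{The map $q$ is bijective in degrees $m<n$.} Indeed, $\Or_m$ is an $m$-category, and $C$ and $\tau_nC$ agree in dimensions $<n$.
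\item[ii)] \emph{The map $q$ is surjective in degree $n$.} By (i), the boundary of an $n$-simplex $z$ of $Z$ lifts to a map $f\colon\partial\Delta_n\to NC$. The $n$-cell that Corollary~\ref{cor:fill} associates to $z$ is the class of an $n$-cell $s_f\to t_f$ of $C$. This cell defines a lift of $z$.
\item[iii)] \emph{Every map $f\colon\partial\Delta_m\to Z$ with $m\ge n+2$ extends to $\Delta_m$.} The parallel cells $s_f$ and $t_f$ have dimension $>n$, so they are identities and hence equal. Their identity cell defines an extension.
\end{itemize}

We now define $hz$ for $z\in Z_m$. If $m\le n$, choose a lift $y$ of $z$ and put $hz=qhy$. The relations \eqref{eq:h} hold because $d_iy$ is the only lift of $d_iz$.

If $m>n$, we proceed by induction. Put $w_0=z$ and $w_{i+1}=hd_iz$ for $0\le i\le m$. The relations \eqref{eq:h} in degree $m-1$ give, for $0<j\le m+1$ and $0<i<j$,
\[
d_0w_j=d_{j-1}w_0,\qquad
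d_iw_j=hd_{i-1}d_{j-1}z=hd_{j-2}d_{i-1}z=d_{j-1}w_i .
\]
So the $w_i$ are the faces of a map $\partial\Delta_{m+1}\to Z$. Let $hz$ be any extension, which exists by (iii). Its faces are those required by \eqref{eq:h}.
\end{proof}

\begin{rem}\label{rem:trunc}
One can also truncate a complex $K$, replacing $K_n$ by $K_n/dK_{n+1}$ and the higher groups by $0$. The treatment of finite $n$ in \cite{Gagna} uses the invertibility of the resulting functor $\tau_n\nu K\to\nu\tau_nK$ for $K=cNE$. This is not a formal matter. Paragraph~4.3 of the arXiv version of \cite{Gagna} asserts it for every complex with a basis, and in that generality it fails.

For instance, take as basis one vertex, four $1$-cycles $a,b,u,v$, and two elements $\alpha,\beta$ of degree $2$ with $d\alpha=a+u-v$ and $d\beta=b+u-v$. Then $a=b$ in $K_1/dK_2$. But every nonidentity $2$-cell of $\nu K$ has $v$ in its source and $u$ in its target, so $a\ne b$ in $\tau_1\nu K$. We make no claim about the case $K=cNE$, which Proposition~\ref{prop:descent} allows us to bypass.
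\end{rem}

\section{The homotopy type of the truncated orientals of a poset}

\begin{paragr}\label{par:classical}
For a simplicial set $X$, let $S(X)$ be the category whose objects are all the simplices of $X$, with an arrow $x\to\theta^*x$ for each injective simplicial operator $\theta$. We use two classical facts.
\begin{itemize}
\item[a)] A simplicial map $p$ is a weak equivalence if and only if $S(p)$ is. Indeed, the classifying space of $S(X)$ is the barycentric subdivision of the fat realization $\|X\|$, formed using faces only, and the natural map $\|X\|\to|X|$ is a homotopy equivalence \cite[Proposition~A.1(iv)]{Segal}.
\item[b)] Let $\pi\colon A\to E$ be a functor from a small category to a poset. If $\pi^{-1}(E_{\ge e})$ has a contractible classifying space for every $e\in E$, then $\pi$ is a weak equivalence \cite[\S1, Theorem~A]{Quillen}.
\end{itemize}
\end{paragr}

\begin{lem}\label{lem:fibre}
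Let $E$ be a poset and $p\colon Z\to NE$ a simplicial map. If $Z^e=p^{-1}(N(E_{\ge e}))$ is conical for every $e\in E$, then $p$ is a weak equivalence.
\end{lem}

\begin{proof}
By \eqref{eq:h}, the operator $h$ of $Z^e$ is an endofunctor of $S(Z^e)$. The face $d_0$ and the first vertex give natural arrows $z\leftarrow hz\to h\varnothing$. So $S(Z^e)$ is contractible.

Sending $z$ to the first vertex of $pz$ defines a functor $\pi_Z\colon S(Z)\to E$, and $\pi_Z^{-1}(E_{\ge e})=S(Z^e)$. By \ref{par:classical}(b), $\pi_Z$ is a weak equivalence. The same argument applies to the identity of $NE$, so $\pi_{NE}$ is a weak equivalence too. Since $\pi_Z=\pi_{NE}\,S(p)$, we conclude by \ref{par:classical}(a).
\end{proof}

\begin{thm}\label{thm:main}
Let $E$ be a poset and $1\le n\le\infty$. The counit $c_nNE\to E$ is identified with the unique functor $\tau_n\Or(E)\to E$ that is the identity on objects, and it is a weak equivalence.
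\end{thm}

\begin{proof}
Proposition~\ref{prop:free} identifies $c_nNE$ with $\tau_n\Or(E)$. Put $Z=N\tau_n\Or(E)$, and let $p\colon Z\to NE$ be the nerve of the counit. The unit $\eta\colon NE\to Z$ is the identity on vertices, and $p\eta=1$ by the triangle identity. So the counit is the identity on objects. This determines it, since $E$ is a poset.

It follows that $Z^e$ is the nerve of the full subcategory of $\tau_n\Or(E)$ on the objects $\ge e$. By paragraph~\ref{par:trunc} and Proposition~\ref{prop:full}, this subcategory is $\tau_n\Or(E_{\ge e})$. Its nerve is conical by Propositions~\ref{prop:cone} and~\ref{prop:descent}. Lemma~\ref{lem:fibre} shows that $p$ is a weak equivalence.
\end{proof}

\begin{cor}\label{cor:e}
For every poset $E$ and every $n$ with $1\le n\le\infty$, the unit $NE\to Nc_nNE$ is a weak equivalence.
\end{cor}

\begin{proof}
It is a section of the weak equivalence $p$.
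\end{proof}

\begin{sch}
Theorem~\ref{thm:main} and Corollary~\ref{cor:e} are Theorem~10.9 and Corollaries~10.10 and~10.11 of \cite{AM2}.

The appeal to Theorem~A can be replaced by a formula, which also shows the link with \cite{Gagna}. Let $h_e$ be the operator constructed on $Z^e$, so that $h_e\varnothing=e$. For a simplex $z$ of $Z$ with vertices $e_0,\dots,e_m$, put
\[
H_rz=h_{e_0}\cdots h_{e_{r-1}}d_0^{\,r}z\qquad(0\le r\le m+1).
\]
By \eqref{eq:h}, $d_iH_r$ equals $H_{r-1}d_i$ if $i<r$ and $H_rd_i$ if $i\ge r$. Thus $H$ is a homotopy $Z\times\Delta_1\to Z$, compatible with faces, between the identity and a map that factors through $p$. Since $p\eta=1$, the map $\|p\|$ is a homotopy equivalence. For $n=\infty$, the homotopy $H$ is given by concatenation of chains.
\end{sch}

\end{document}
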